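\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newenvironment{proof*}{\smallskip\par\noindent\emph{Proof. }\ignorespaces}{\hfill$\Box$\smallskip\par}
\newenvironment{example}{\smallskip\par\noindent\textbf{Example:\ }}{\hfill$\oslash$\smallskip\par}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Test}{C_0^{\infty}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Alg}{\mathcal{U}_M}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\ret}{\mathrm{ret}}

\title{The Jost-Schroer theorem in curved spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
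\maketitle

\begin{abstract}
We prove the Jost-Schroer theorem on every smooth globally hyperbolic spacetime. Suppose that a real scalar field commutes at space-like separation and that, in one state, it has the two-point distribution of a Hadamard state of the free field. Then the field satisfies the Klein-Gordon equation, its commutator is the canonical one multiplied by a positive central element, and the state satisfies the microlocal spectrum condition. If the centre is trivial, the field is the free field. We assume no symmetry, analyticity, Reeh-Schlieder property or commutation relations, and no bound on the singularities of the higher $n$-point distributions. Examples show that neither the Hadamard condition nor the exact validity of the equation for the two-point distribution can be omitted. We also prove that in dimension at least three every causal field with bounded mass spectrum has central commutators, which extends a theorem of Greenberg, and we obtain a K\"all\'en-Lehmann representation for fields of bounded mass spectrum and canonical short distance behaviour.
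\end{abstract}

\section{Introduction}

A Wightman field with the two-point distribution of a free field is itself a free field. This is the Jost-Schroer theorem \cite{Jost,Federbush,Pohlmeyer}, and it shows that an interaction always leaves a trace in the two-point distribution. Related criteria identify generalised free fields, whose commutator is a multiple of the identity, from their mass spectrum \cite{Greenberg} or their truncated distributions \cite{Baumann}, and there is an algebraic version for massive theories \cite{Mund}. All these results rest on the translation group and the spectrum condition. In the usual proof the Reeh-Schlieder theorem gives the field equation, a Fourier decomposition gives the commutator, and the uniqueness of the vacuum makes it a scalar.

On a general curved spacetime there are no translations and no vacuum. What remains of the spectrum condition is a restriction on wave front sets: the Hadamard condition for the two-point distribution \cite{Radzikowski} and the microlocal spectrum condition ($\mu$SC) for all $n$-point distributions \cite{BFK}. Sanders \cite{Sanders} showed that the first implies the second when the commutator is a scalar. He also obtained two partial forms of the Jost-Schroer theorem. The field equation passes from the two-point distribution to the field if one assumes either a scalar commutator, or causality together with the analytic $\mu$SC of \cite{SVW} on an analytic spacetime (\cite{Sanders} propositions 5.5 and 5.6). He left open whether the commutation relations can be derived under any such assumptions, and whether there is a K\"all\'en-Lehmann representation in curved spacetime. We are not aware of later work that answers these questions for general spacetimes.

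In this work we prove the full theorem, in every dimension $D\ge2$. Let $K$ be a Klein-Gordon operator with commutator function $E$, and let $\omega$ be a causal state whose two-point distribution is that of a Hadamard state of the free field. Our main result, theorem \ref{thm_JS}, states that the field satisfies
\[
\Phi(Kf)=0,\qquad [\Phi(f),\Phi(h)]=iE(f,h)Z,
\]
where $Z$ is positive and central and has expectation value $1$. Moreover, $\omega$ satisfies the $\mu$SC. The factor $Z$ is unavoidable, because one can mix free fields with different normalisations. It equals $1$ when the centre is trivial, a condition which takes over the role of the uniqueness of the vacuum. On the way we show that no field which is local relative to $\Phi$ can annihilate the state vector, unless it vanishes. This is the consequence of the Reeh-Schlieder theorem that the classical proof needs, and it turns out to require no analyticity.

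For $D\ge3$ commutation relations can even be derived without the Hadamard condition. We show that causality and the Klein-Gordon equation force all commutators to be central, and that a bounded mass spectrum may replace the equation (theorem \ref{thm_Greenberg}). We also obtain a K\"all\'en-Lehmann representation when the mass spectrum is bounded and the short distance behaviour is canonical (theorem \ref{thm_KL}).

The proofs rest on one observation. A distribution $T(x,y)$ that vanishes at space-like separation and solves the Klein-Gordon equation in $y$ is a combination of finitely many derivatives of $E(x,y)$, locally in $x$. Such a combination cannot be singular for positive frequencies only, because a non-zero polynomial cannot vanish on half of the light cone. In Minkowski spacetime expansions of this kind are familiar from the determination of the Borchers class of a free field \cite{Epstein}. We obtain them by a splitting into advanced and retarded parts, as in \cite{EG}, and we test them with the oscillating solutions of geometric optics \cite{Lax}. The special role of $D\ge3$ parallels the rigidity of the higher symmetries of the Laplacian \cite{Eastwood}.

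Section \ref{sec_states} fixes the setting. Section \ref{sec_causal} contains the analysis of causal solutions, which is independent of quantum field theory. We prove the Jost-Schroer theorem in section \ref{sec_JS}, where we also test its hypotheses on examples. Section \ref{sec_mass} treats fields with bounded mass spectrum, and section \ref{sec_appl} collects some applications and the questions that remain open.

\section{Causal states and the Hadamard condition}\label{sec_states}

Let $M$ be a connected, time-oriented, globally hyperbolic spacetime of dimension $D\ge2$, with a smooth metric $g$ of signature $+-\ldots-$. We fix a splitting $M\simeq\R\times\Sigma$ with $g=\beta dt^2-g_t$, in which the level sets of $t$ are Cauchy surfaces \cite{BS}. Local coordinates will consist of $x^0=t$ and coordinates on $\Sigma$. We write $V^{*\pm}$ for the closed future and past cones of covectors, including $0$. Null covectors are non-zero by convention. A \emph{diamond} is a non-empty set $I^+(q)\cap I^-(q')$. Diamonds are causally convex and globally hyperbolic, and they form a basis of the topology.

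We fix $K=\Box+W$ with $W\in C^{\infty}(M,\R)$, which allows for any mass and curvature coupling. Its advanced and retarded Green operators define $E:=E^{\adv}-E^{\ret}$ and $E(f,h):=\int f\,Eh\,d\mathrm{vol}_g$. We use the following standard facts \cite{BGP}. The Cauchy problem is well posed, and the solutions with compactly supported Cauchy data are the functions $Eh$, $h\in\Test(M)$. The Green operators of a diamond are the restrictions of those of $M$. The same statements hold for $K-z$, $z\in\C$, whose Green operators $E_z^{\adv},E_z^{\ret}$ and their difference $E_z$ are entire functions of $z$, as maps $\Test(M)\to C^{\infty}(M)$.

The Borchers-Uhlmann algebra $\Alg=\oplus_{n\ge0}\Test(M^{\times n})$ is the tensor $^*$-algebra of test-functions with its usual topology. A state $\omega$ is a continuous, positive, normalised functional on it, with $n$-point distributions $\omega_n$. Its GNS-representation $\pi$ acts on a Hilbert space $\Hil$ with cyclic vector $\Omega$, and $\Phi(f):=\pi(f)$ is the field. We let $\Dom_n$ be the span of the vectors $\Phi(f_k)\cdots\Phi(f_1)\Omega$ with $k\le n$, and we set $\Dom:=\cup_n\Dom_n$. This space is dense, so an element of $\pi(\Alg)$ which vanishes on $\Dom$ is zero. We abbreviate
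\[
C(f,h):=[\Phi(f),\Phi(h)].
\]

\begin{definition}
The state $\omega$ is \emph{causal} if $C(f,h)=0$ whenever the supports of $f$ and $h$ are causally disjoint. It is a \emph{generalised free field state} if all $C(f,h)$ are multiples of the identity, and a \emph{free field state} if $\Phi(Kf)=0$ and $C(f,h)=iE(f,h)I$ for all $f,h$. It has \emph{trivial centre} if the centre of $\pi(\Alg)$ is $\C I$.

A \emph{relatively local field} on an open set $U\subset M$ is a map $A=\pi\circ a$, with $a:\Test(U)\to\Alg$ linear and continuous, such that $[A(f),\Phi(h)]=0$ whenever the supports of $f$ and $h$ are causally disjoint.
\end{definition}

Following \cite{BFK}, let $\Gamma_n$ be the set of non-zero $(x_n,k_n;\ldots;x_1,k_1)\in T^*M^{\times n}$ that arise as follows. Join some pairs of the points by finitely many piecewise smooth curves, each carrying a parallel covector field in $V^{*+}$. Each curve adds its covector to $k_i$ at the endpoint with the lower index and subtracts it at the other endpoint. The $\mu$SC requires $WF(\omega_n)\subset\Gamma_n$ for all $n$. It holds \emph{with light-like immersions} if light-like curves suffice.

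\begin{definition}
The state $\omega$ is a \emph{generalised Hadamard state} if $WF(\omega_2)\subset\Gamma_2$. A vector $\Psi\in\Dom$ is a \emph{Hadamard vector} if the $\Hil$-valued distribution $\Phi(\cdot)\Psi$ has its wave front set in $V^{*+}$.
\end{definition}

The Hadamard vectors form a linear space. If $(x,k)\in WF(\Phi(\cdot)\Omega)$, then $(x,-k;x,k)\in WF(\omega_2)$ (\cite{SVW} proposition 2.2). Hence $\Omega$ is a Hadamard vector in every generalised Hadamard state.

The results of \cite{HI} that we apply to $\Hil$-valued distributions hold with the same proofs, with norms in place of absolute values (cf.~\cite{SVW}). In particular, let $u$ be such a distribution and let $\psi$ be a real smooth function whose differential avoids $WF(u)$ and the zero section on a compact set $S$. Then
\begin{equation}\label{eqn_osc}
u(F_{\lambda}e^{-i\lambda\psi})=O(\lambda^{-\infty}),\qquad\lambda\to\infty,
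\end{equation}
for every bounded family of test-functions $F_{\lambda}$ supported in $S$. The estimate is uniform for compact families of such $\psi$.

The next lemma is a variant of the positivity argument in \cite{Sanders} proposition 4.1.

\begin{lemma}\label{lem_right}
Let $\Psi$ be a Hadamard vector and let $B$ be the image under $\pi$ of an $\Alg$-valued distribution on a manifold $X$, which may be a point. If $(x,k;y,l)$ is in the wave front set of $B(x)\Phi(y)\Psi$, then $l\in V^{*+}$.
\end{lemma}
\begin{proof*}
Suppose that $l\notin V^{*+}$. In local coordinates put $B':=B(fe^{-ik'\cdot x})$ and $\chi:=\Phi(he^{-il'\cdot y})\Psi$, where $f$ and $h$ have small supports near the given points. Then $\|B'\chi\|^2\le\|\chi\|\,\|B'^*B'\chi\|$. The first factor decreases rapidly for $(k',l')$ in a conic neighbourhood of $(k,l)$, and the second is polynomially bounded by the continuity of $\omega$.
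\end{proof*}

\section{Causal solutions of the Klein-Gordon equation}\label{sec_causal}

\begin{definition}
Let $U\subset M$ be open. A scalar or $\Hil$-valued distribution $T$ on $U\times M$ is \emph{causal} if $T(f,h)=0$ whenever the supports of $f$ and $h$ are causally disjoint. It is a \emph{causal solution} if in addition $T(f,Kh)=0$ for all $f,h$.
\end{definition}

No equation is imposed in the first argument. We let $I_m$ denote the set of multi-indices $\alpha$ with $|\alpha|\le m$ and $\alpha_0\le1$. By solving a Cauchy problem one can give the derivatives $\partial^{\alpha}Eh(p)$, $\alpha\in I_m$, arbitrary values at a given point $p$.

\begin{lemma}\label{lem_rep}
Let $T$ be a causal solution. Each $p\in U$ has a coordinate neighbourhood $O$ on which there are distributions $a_{\alpha}$, $\alpha\in I_m$, for some $m\ge 0$, such that
\begin{equation}\label{eqn_rep}
T(f,h)=\sum_{\alpha\in I_m}a_{\alpha}(f\,\partial^{\alpha}Eh),\qquad f\in\Test(O),\ h\in\Test(M).
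\end{equation}
In particular, $T(f,h)=0$ whenever $Eh$ vanishes near $\supp f$.
\end{lemma}
\begin{proof*}
By the field equation, $l$ is null or zero for every $(x,k;y,l)\in WF(T)$. Since $dt$ is time-like, $WF(T)$ contains no conormal of the hypersurface $t(x)=t(y)$. We may therefore multiply by the Heaviside function and define $T^+:=\theta(t(y)-t(x))T$ and $T^-:=T-T^+$. By causality $T^{\pm}$ is supported where $y\in J^{\pm}(x)$.

The distribution $S(f,h):=T^+(f,Kh)=-T^-(f,Kh)$ is supported in both of these sets, and hence on the diagonal. For $f$ supported in a relatively compact coordinate neighbourhood it is thus a finite sum $\sum a_{\alpha}(f\partial^{\alpha}h)$ (\cite{HI} theorem 2.3.5).

The supports of $T^+(f,\cdot)$ and $E^{\adv}h$ have compact intersection, so
\[
T^+(f,h)=T^+(f,KE^{\adv}h)=S(f,E^{\adv}h).
\]
Likewise $T^-(f,h)=-S(f,E^{\ret}h)$, and so $T(f,h)=S(f,Eh)$. Finally we use $KEh=0$ to eliminate all time derivatives of order two or more.
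\end{proof*}

The coefficients $a_{\alpha}$ may be singular. We will recover them from the values of $T$ on oscillating test-functions. A \emph{phase} is a real smooth function $\varphi$ on a diamond such that $d\varphi$ is everywhere null. By Hamilton-Jacobi theory, every null covector at $p$ equals $d\varphi(p)$ for a phase on a small diamond around $p$.

\begin{lemma}\label{lem_optics}
Let $\varphi$ be a phase on a diamond $O$ and $b\in\Test(O)$. As $\lambda\to\infty$, the functions
\[
b_{\lambda}:=\lambda e^{i\lambda\varphi}E(be^{-i\lambda\varphi})
\]
converge in $C^{\infty}(O)$ to a limit $b_{\infty}$. If $b\ge0$, then $\pm ib_{\infty}\ge0$, with strict inequality wherever $b>0$. Here the sign is that for which $d\varphi\in V^{*\pm}$. The convergence also holds for $E_z$, with the same limit and uniformly for $z$ in compact sets.
\end{lemma}
\begin{proof*}
We have $K(e^{-i\lambda\varphi}c)=e^{-i\lambda\varphi}(-i\lambda Xc+Kc)$ with $X:=2\nabla^{\mu}\varphi\,\partial_{\mu}+\Box\varphi$. The integral curves of $\nabla\varphi$ are inextendible causal curves in $O$, so they leave $J^+(\supp b)$ towards the past. Integrating along them we solve
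\[
Xc_0=ib,\qquad Xc_{j+1}=-iKc_j
\]
by smooth functions supported in $J^+(\supp b)$. Then $u_N:=e^{-i\lambda\varphi}\sum_{j=0}^N\lambda^{-j-1}c_j$ satisfies $Ku_N=be^{-i\lambda\varphi}+\lambda^{-N-1}e^{-i\lambda\varphi}Kc_N$. On $O$ this gives
\[
E^{\ret}(be^{-i\lambda\varphi})=u_N-\lambda^{-N-1}E^{\ret}(e^{-i\lambda\varphi}Kc_N).
\]
By the continuity of $E^{\ret}$, each $C^{\infty}$-seminorm of the last term is $O(\lambda^{s-N})$ with $s$ independent of $N$. Hence $\lambda e^{i\lambda\varphi}E^{\ret}(be^{-i\lambda\varphi})\to c_0$ in $C^{\infty}(O)$.

The advanced case is analogous. Subtracting the two solutions of $Xc_0=ib$ shows that $\pm ib_{\infty}(x)$ is the integral of $b$, with a positive weight, along the integral curve through $x$. Replacing $K$ by $K-z$ does not change $X$ or $c_0$, and all estimates are locally uniform in $z$.
\end{proof*}

We call a set $\Lambda$ of null covectors at $p$ \emph{large} if it is non-empty and open in the null cone and, in the case $D=2$, meets both null lines.

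\begin{lemma}\label{lem_probe}
Let $\Lambda$ be large and $m\ge0$. There are phases $\varphi_j$, $j=1,\ldots,|I_m|$, near $p$ with $d\varphi_j(p)\in\Lambda$, which have the following property. Every neighbourhood of $p$ contains the supports of test-functions $b_j\ge0$ for which the matrix
\[
G_{j\alpha}:=(-id\varphi_j)^{\alpha}\,b_{j,\infty},\qquad\alpha\in I_m,
\]
is invertible on some neighbourhood $O'$ of $p$.
\end{lemma}
\begin{proof*}
Write $k=(k_0,\mathbf{k})$, so that the null cone is given by $k_0^2=q(\mathbf{k})$ for a positive definite quadratic form $q$. Suppose that a polynomial $P_0(\mathbf{k})+k_0P_1(\mathbf{k})$ vanishes on $\Lambda$. Then $P_0^2=qP_1^2$ identically. For $D\ge3$ the form $q$ is not the square of a rational function, so $P_0=P_1=0$. For $D=2$ the polynomial vanishes on both null lines, with the same conclusion.

The monomials $k^{\alpha}$, $\alpha\in I_m$, are therefore linearly independent on $\Lambda$, and we can choose $k_j\in\Lambda$ such that the matrix $(k_j^{\alpha})$ is invertible. Take phases with $d\varphi_j(p)=k_j$ and take $b_j\ge 0$ with $b_j(p)>0$. Then $G(p)$ is invertible by lemma \ref{lem_optics}.
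\end{proof*}

We refer to these data as a \emph{probe} of order $m$ in $\Lambda$, and we always choose it inside the neighbourhood $O$ under consideration. For $T$ as in (\ref{eqn_rep}) and $c\in\Test(O')$, lemma \ref{lem_optics} gives
\begin{equation}\label{eqn_top}
\lim_{\lambda\to\infty}\lambda^{1-m}T(ce^{i\lambda\varphi_j},b_je^{-i\lambda\varphi_j})=\sum_{|\alpha|=m}a_{\alpha}(cG_{j\alpha}).
\end{equation}
If these limits vanish for all $j$ and $c$, then the invertibility of $G$ shows that $a_{\alpha}=0$ on $O'$ for $|\alpha|=m$.

The following result takes the place of analytic continuation in our arguments.

\begin{proposition}\label{prop_key}
Let $T$ be a causal solution, $p\in U$ and $\eta\in T_p^*M$. Assume that $(p,\eta-k;p,k)\notin WF(T)$ for all $k$ in a large set $\Lambda$.
\begin{enumerate}
\item If $\eta=0$, then $T(f,h)=0$ for all $h$ and all $f$ supported in some neighbourhood of $p$.
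\item If $\eta\ne0$, then $(p,\eta)\notin WF(T(\cdot,h))$ for all $h$.
\end{enumerate}
\end{proposition}
\begin{proof*}
Represent $T$ as in (\ref{eqn_rep}) and choose a probe of order $m$ in $\Lambda$. The function $\eta'\cdot x-\varphi_j(x)+\varphi_j(y)$ has the differential $(\eta'-d\varphi_j(p),d\varphi_j(p))$ at $(p,p)$. We may thus take $O'$ and $\supp b_j$ so small that this differential avoids $WF(T)$ on $O'\times\supp b_j$, for all $\eta'$ near $\eta$.

By lemma \ref{lem_optics} the matrices
\[
G^{\lambda}_{j\alpha}:=\lambda^{-|\alpha|}e^{i\lambda\varphi_j}\partial^{\alpha}(e^{-i\lambda\varphi_j}b_{j,\lambda})
\]
converge to $G$ in $C^{\infty}(O')$. Fix $c\in\Test(O')$. For large $\lambda$ the inverse $N^{\lambda}$ of $G^{\lambda}$ exists near $\supp c$, and the test-functions $cN^{\lambda}_{\alpha j}$ form a bounded family. Equation (\ref{eqn_rep}) yields the exact identity
\[
\lambda^{|\alpha|-1}a_{\alpha}(ce^{-i\lambda\eta'\cdot x})=\sum_jT\left(cN^{\lambda}_{\alpha j}e^{i\lambda\varphi_j}e^{-i\lambda\eta'\cdot x},\,b_je^{-i\lambda\varphi_j}\right).
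\]
By (\ref{eqn_osc}) the right-hand side is $O(\lambda^{-\infty})$, uniformly for $\eta'$ near $\eta$. If $\eta=0$ we put $\eta'=0$ and obtain $a_{\alpha}(c)=0$. If $\eta\ne0$ we obtain $(p,\eta)\notin WF(a_{\alpha})$. Both claims now follow from (\ref{eqn_rep}).
\end{proof*}

\section{The Jost-Schroer theorem}\label{sec_JS}

We first derive the field equation. The argument moves from $\Omega$ to the rest of $\Dom$ by applying one field operator at a time.

\begin{lemma}\label{lem_step}
Let $\Psi$ be a Hadamard vector with $\Phi(Kh)\Psi=0$ for all $h$. If a relatively local field $A$ satisfies $A(f)\Psi=0$ for all $f$, then $A(f)\Phi(h)\Psi=0$ for all $f,h$.
\end{lemma}
\begin{proof*}
Consider $T(f,h):=A(f)\Phi(h)\Psi=[A(f),\Phi(h)]\Psi$. The first expression solves the field equation in $h$ and the second is causal. By lemma \ref{lem_right}, $(p,-k;p,k)\notin WF(T)$ for every past pointing null covector $k$ at any point $p$. These covectors form a large set, so $T=0$ by the first part of proposition \ref{prop_key} and a partition of unity.
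\end{proof*}

\begin{theorem}\label{thm_KG}
Let $\omega$ be a causal, generalised Hadamard state with $\omega_2(f,Kh)=0$ for all $f,h$. Then:
\begin{enumerate}
\item $\Phi(Kf)=0$ for all $f$,
\item every vector in $\Dom$ is a Hadamard vector,
\item every relatively local field which annihilates $\Omega$ is zero.
\end{enumerate}
\end{theorem}
\begin{proof*}
We show by induction that all vectors in $\Dom_n$ are Hadamard vectors and are annihilated by all $\Phi(Kf)$. For $n=0$ this holds because $\|\Phi(Kf)\Omega\|^2=\omega_2(K\bar f,Kf)=0$.

Assume the claim for $n$ and let $\Psi\in\Dom_n$. Lemma \ref{lem_step}, applied to $A(f)=\Phi(Kf)$, shows that the operators $\Phi(Kf)$ annihilate $\Dom_{n+1}$. Consequently $T(f,h):=C(f,h)\Psi$ is a causal solution. Applying lemma \ref{lem_right} to each of the two terms of the commutator we see that
\[
(x,k';y,k)\in WF(T)\quad\Longrightarrow\quad k\in V^{*+}\ \text{ or }\ k'\in V^{*+}.
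\]
Let $\eta\in T_p^*M\setminus V^{*+}$. Since $V^{*+}$ is closed, $\eta-k\notin V^{*+}$ for all sufficiently small past pointing null covectors $k$, and these form a large set. The second part of proposition \ref{prop_key} gives $(p,\eta)\notin WF(T(\cdot,h))$. In the identity
\[
\Phi(\cdot)\Phi(h)\Psi=T(\cdot,h)+\Phi(h)\Phi(\cdot)\Psi
\]
the last term is also regular at $(p,\eta)$, by lemma \ref{lem_right}. Thus $\Phi(h)\Psi$ is a Hadamard vector, which completes the induction and proves the first two statements.

Lemma \ref{lem_step} now applies to every $\Psi\in\Dom$, and a second induction proves the third statement.
\end{proof*}

To apply the third statement to commutators we need to know that they are localised in each argument separately.

\begin{lemma}\label{lem_local}
Let $\omega$ be causal with $\Phi(Kf)=0$ for all $f$. For each fixed $h$, the map $f\mapsto C(f,h)$ is a relatively local field.
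\end{lemma}
\begin{proof*}
Let $\supp f$ and $\supp f'$ be causally disjoint. Using a partition of unity we may assume that $\supp f$ lies in a diamond $O$ which is causally disjoint from $\supp f'$. On a Cauchy surface of $O$, multiply the Cauchy data of $Eh$ by a test-function which equals $1$ near $J(\supp f)$. The resulting solution on $O$ is $Eh'$ for some $h'\in\Test(O)$, and it agrees with $Eh$ near $\supp f$. Lemma \ref{lem_rep}, applied to $C(\cdot,\cdot)\Psi$ for each $\Psi\in\Dom$, gives $C(f,h)=C(f,h')$. This operator commutes with $\Phi(f')$ by causality.
\end{proof*}

We can now prove our main result.

\begin{theorem}\label{thm_JS}
Let $\omega$ be a causal, generalised Hadamard state on a globally hyperbolic spacetime of dimension $D\ge2$. Assume that
\[
\omega_2(f,Kh)=0,\qquad\omega_2(f,h)-\omega_2(h,f)=iE(f,h)
\]
for all $f,h$. Then there is a symmetric element $Z$ in the centre of $\pi(\Alg)$, with $Z\ge0$ on $\Dom$ and $\langle\Omega,Z\Omega\rangle=1$, such that for all $f,h$
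\[
\Phi(Kf)=0,\qquad[\Phi(f),\Phi(h)]=iE(f,h)Z.
\]
\end{theorem}
\begin{proof*}
The field equation holds by theorem \ref{thm_KG}. Fix $p\in M$ and represent the causal solution $C(\cdot,\cdot)\Omega$ as in (\ref{eqn_rep}) near $p$, with $m$ as small as possible.

\emph{Step 1: the representation holds for the operators.} Choose test-functions $h_{\gamma}$, $\gamma\in I_m$, for which the matrix $(\partial^{\alpha}Eh_{\gamma})$ is invertible at $p$. After shrinking $O$ to a suitable connected set there are smooth functions $N_{\alpha\gamma}$ on $O$ with $\sum_{\gamma}N_{\alpha\gamma}\partial^{\alpha'}Eh_{\gamma}=\delta_{\alpha\alpha'}$. Define
\[
A_{\alpha}(f):=\sum_{\gamma}C(fN_{\alpha\gamma},h_{\gamma}),
\]
so that $A_{\alpha}(f)\Omega=a_{\alpha}(f)$. For fixed $h$, the map $f\mapsto C(f,h)-\sum_{\alpha}A_{\alpha}(f\partial^{\alpha}Eh)$ is a relatively local field on $O$ by lemma \ref{lem_local}, and it annihilates $\Omega$. By theorem \ref{thm_KG} it vanishes:
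\begin{equation}\label{eqn_oprep}
C(f,h)=\sum_{\alpha\in I_m}A_{\alpha}(f\,\partial^{\alpha}Eh),\qquad f\in\Test(O).
\end{equation}

\emph{Step 2: $m=0$.} Let $\varphi$ be a phase on a diamond in $O$ with future pointing differential. Let $b$ be any test-function on this diamond and put $h_{\lambda}:=be^{-i\lambda\varphi}$. Every $\Psi\in\Dom$ is a Hadamard vector, so $\Phi(\bar h_{\lambda})\Psi=O(\lambda^{-\infty})$ and hence
\begin{equation}\label{eqn_norm}
\|\Phi(h_{\lambda})\Psi\|^2=\langle\Psi,C(\bar h_{\lambda},h_{\lambda})\Psi\rangle+O(\lambda^{-\infty}).
\end{equation}
By lemma \ref{lem_optics} the test-functions $\lambda^{1-|\alpha|}\bar h_{\lambda}\partial^{\alpha}Eh_{\lambda}$ form a bounded family. Equations (\ref{eqn_oprep}) and (\ref{eqn_norm}) therefore give $\|\Phi(h_{\lambda})\Psi\|^2=O(\lambda^{m-1})$. For $\Psi=\Omega$ the hypothesis on $\omega_2$ gives the better estimate
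\[
\|\Phi(h_{\lambda})\Omega\|^2=iE(\bar h_{\lambda},h_{\lambda})+O(\lambda^{-\infty})=O(\lambda^{-1}).
\]
For $f_{\lambda}:=ce^{i\lambda\varphi}$ the first of these bounds applies to $\bar f_{\lambda}$, and the Cauchy-Schwarz inequality yields
\[
\langle\Psi,C(f_{\lambda},h_{\lambda})\Omega\rangle=\langle\Phi(\bar f_{\lambda})\Psi,\Phi(h_{\lambda})\Omega\rangle+O(\lambda^{-\infty})=O(\lambda^{m/2-1}).
\]
Suppose that $m>0$, so that this is $o(\lambda^{m-1})$. For a probe in the future null cone the limits (\ref{eqn_top}) are then orthogonal to $\Dom$, and hence zero. Thus $a_{\alpha}=0$ near $p$ for $|\alpha|=m$, contrary to the choice of $m$.

\emph{Step 3: the remaining coefficient is constant.} We now have $C(f,h)=A_0(fEh)$. Let $a$ be a matrix element of $A_0$ and let $u=Eh$. From $C(Kf,h)=0$ we find
\[
0=K(ua)=u\,\Box a+2\nabla^{\mu}u\,\nabla_{\mu}a.
\]
Near any point we can choose $D+1$ solutions for which the vectors $(u,\nabla u)$ are linearly independent, so $\nabla a=0$ on $O$. It follows that $C(f,h)=iE(f,h)Z$ for $f\in\Test(O)$, with a fixed $Z\in\pi(\Alg)$.

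Every non-empty open set supports real test-functions $f,h$ with $E(f,h)\ne0$. Hence the operators $Z$ for overlapping neighbourhoods agree, and by connectedness a single $Z$ serves for all of $M$. It is symmetric and has expectation value $1$. If $f'$ has sufficiently small support, we can take the supports of $f$ and $h$ causally disjoint from that of $f'$. This shows that $[Z,\Phi(f')]=0$, so $Z$ is central.

Finally, take $b\ge0$ and $b\ne0$ in step 2. By lemma \ref{lem_optics},
\begin{equation}\label{eqn_kappa}
\kappa:=\lim_{\lambda\to\infty}i\lambda E(\bar h_{\lambda},h_{\lambda})=\int ib\,b_{\infty}\,d\mathrm{vol}_g>0,
\end{equation}
and (\ref{eqn_norm}) gives $\kappa\langle\Psi,Z\Psi\rangle=\lim\lambda\|\Phi(h_{\lambda})\Psi\|^2\ge0$.
\end{proof*}

The factor $Z$ cannot be removed in general: in the mixed state at the end of section 5 of \cite{Sanders} it has the eigenvalues $0$ and $2$. It is, however, the only obstruction.

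\begin{corollary}\label{cor_free}
In the situation of theorem \ref{thm_JS}, each of the following conditions implies that $\omega$ is a free field state:
\begin{enumerate}
\item $\omega$ has trivial centre,
\item $\langle\Omega,C(f,h)^2\Omega\rangle=-E(f,h)^2$ for one pair $f,h$ with $E(f,h)\ne0$,
\item $\omega$ is pure and $\Omega$ is an analytic vector for $Z$.
\end{enumerate}
The second condition is also necessary.
\end{corollary}
\begin{proof*}
The first case is immediate. The second condition says that $\|(Z-I)\Omega\|^2=0$. This is equivalent to $Z=I$, because $Z$ is central and $\Omega$ is cyclic.

In the third case, the estimate $\|Z^nB\Omega\|^2\le\|Z^{2n}\Omega\|\,\|B^*B\Omega\|$ for $B\in\pi(\Alg)$ shows that all vectors in $\pi(\Alg)\Omega$ are analytic for $Z$. By Nelson's theorem \cite{Nelson}, $Z$ is essentially self-adjoint. Let $\Pi$ be its spectral measure. For $\chi,\Psi\in\pi(\Alg)\Omega$ the complex measures $\langle B^*\chi,\Pi(\cdot)\Psi\rangle$ and $\langle\chi,\Pi(\cdot)B\Psi\rangle$ decay exponentially and have the same moments, so they coincide. For every Borel set $S$, the functional $\langle\Omega,\Pi(S)\pi(\cdot)\Omega\rangle$ is then positive and dominated by $\omega$. Purity forces $\Pi(S)$ to be a scalar, so $Z=I$.
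\end{proof*}

The singularities of the higher $n$-point distributions can be controlled whether or not $Z=I$.

\begin{corollary}\label{cor_mSC}
In the situation of theorem \ref{thm_JS}, $\omega$ satisfies the $\mu$SC with light-like immersions.
\end{corollary}
\begin{proof*}
Write $(x,k)\sim(y,l)$ if the two covectors are null, cotangent to the same geodesic and parallel along it. Recall that $WF(E)=\{(x,-k;y,l)\,|\,(x,k)\sim(y,l)\}$ \cite{Radzikowski}. For $\chi,\Psi\in\Dom$ set $w_n:=\langle\chi,\Phi(x_n)\cdots\Phi(x_1)\Psi\rangle$. We show by induction that, at any point of $WF(w_n)$, the non-zero covectors can be arranged in pairs with indices $i>j$ such that $(x_i,-k_i)\sim(x_j,k_j)$ and $k_j\in V^{*+}$. For $n=0$ there is nothing to prove.

Take a point of $WF(w_n)$ and an index $i$ with $k_i\ne0$. If $k_i\notin V^{*+}$, commute $\Phi(x_i)$ to the right until it acts on $\Psi$. The reordered term is regular at our point by lemma \ref{lem_right}. The point thus lies in the wave front set of one of the commutator terms $iE(x_i,x_j)w_{n-2}$ with $j<i$, where $w_{n-2}$ is formed with $Z\Psi\in\Dom$ and the remaining variables. The wave front set estimate for tensor products pairs $i$ with $j$, and the induction hypothesis pairs the other non-zero covectors. If $k_i\in V^{*+}$, we commute $\Phi(x_i)$ to the left onto $\chi$ and argue in the same way.
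\end{proof*}

We close this section with two examples concerning the hypotheses. The first shows that theorems \ref{thm_KG} and \ref{thm_JS} fail without the Hadamard condition.

\begin{example}
Consider the Bose Fock space over $L^2(\Sigma)$, where $\Sigma$ is the surface $t=0$ with unit normal $\nu$. For real $f$ put $\iota f:=2^{-1/2}(Ef\pm i\nabla_{\nu}Ef)|_{\Sigma}$, with the sign chosen so that $2\,\mathrm{Im}\langle\iota f,\iota h\rangle=E(f,h)$. Then $\phi(f):=a^*(\iota f)+a(\iota f)$ is a free field. Let $N(f)$ be the second quantisation of multiplication by $f|_{\Sigma}$, and set $\Phi:=\phi+N$. Since
\[
[N(f),N(h)]=0,\qquad[N(f),\phi(h)]=a^*(f\,\iota h)-a(f\,\iota h),
\]
the Fock vacuum defines a causal state for $\Phi$. Because $N(f)\Omega=0$, its two-point distribution is that of the free field $\phi$. Nevertheless $\Phi(Kf)=N(Kf)$ is not zero, and $[C(Kf,h),\Phi(h)]$ has the expectation value $-2\int_{\Sigma}(Kf)|\iota h|^2$. Hence the commutators are not central.
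\end{example}

The second shows that the equation for $\omega_2$ must hold exactly, and not only up to a smooth function. It also shows that causality and the Hadamard form alone do not imply the $\mu$SC.

\begin{example}
Let $\phi$ be the free field in a quasi-free Hadamard state, with vector $\Omega_0$ and two-point distribution $\omega_2^0$. On $\C^2$ with basis $e_0,e_1$, let $\Pi$ be the projection onto $e_1$ and let $\sigma$ exchange the basis vectors. Fix $p\in M$ and a real, non-zero $v\in\Test(I^+(p))$. The field
\[
\Phi(x):=\phi(x)\otimes I+I\otimes(\delta_p(x)\Pi+v(x)\sigma)
\]
is causal. In the vector $\Omega_0\otimes e_0$ it has $\omega_2=\omega_2^0+v\otimes v$, which is of Hadamard form and has the canonical anti-symmetric part. However, $\omega_3=v\otimes\delta_p\otimes v$ violates the $\mu$SC.
\end{example}

\section{Fields with bounded mass spectrum}\label{sec_mass}

We now allow a continuum of masses, and we no longer prescribe the commutator in the two-point distribution. In the absence of a Fourier transform, we express a bound on the mass spectrum through the growth of powers of $K$.

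\begin{definition}
A state has \emph{bounded mass spectrum} if for each $\Psi\in\Dom$ there is an $R>0$ such that $\sup_nR^{-n}\|\Phi(K^nf)\Psi\|<\infty$ for all $f$. A scalar distribution $T$ on $M\times M$ has \emph{bounded mass spectrum} if, for some $R>0$, the distributions $R^{-l-n}K_x^lK_y^nT$ with $l,n\ge0$ form a bounded set.
\end{definition}

A state in which $\Phi(Kf)=0$ has bounded mass spectrum. If a state has bounded mass spectrum, then so do all matrix elements $\langle\chi,C(\cdot,\cdot)\Psi\rangle$ with $\chi,\Psi\in\Dom$. This follows from the Cauchy-Schwarz inequality and the uniform boundedness principle.

\begin{lemma}\label{lem_mass}
Let $T$ be a causal distribution with bounded mass spectrum.
\begin{enumerate}
\item $WF(T)$ is contained in the characteristic sets of $K_x$ and $K_y$, and it is invariant under both of their bicharacteristic flows.
\item Each point has a coordinate neighbourhood $O$ such that, for some $m$ and all $f\in\Test(O)$, $h\in\Test(M)$,
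\begin{equation}\label{eqn_massrep}
T(f,h)=\frac{1}{2\pi i}\oint_{|z|=2R}\ \sum_{\alpha\in I_m}a_{\alpha}(z)(f\,\partial^{\alpha}E_zh)\,dz.
\end{equation}
Here the $a_{\alpha}(z)$ are distributions on $O$ which depend continuously on $z$.
\end{enumerate}
\end{lemma}
\begin{proof*}
Put $T_n:=K_y^nT$. On a given compact set all $R^{-l-n}K_x^lK_y^nT$ are bounded in one Sobolev space $H^s$. Away from the characteristic set $\Gamma$ of $K_y$, a parametrix for $K_y^j$ shows that $R^{-n}T_n$ is microlocally bounded in $H^{s+2j}$, for every $j$. These distributions therefore form a bounded set in H\"ormander's space $\mathcal{D}'_{\Gamma}$. The same reasoning applies to $K_x$.

Consider a compact bicharacteristic segment of $K_y$ whose initial point is not in $WF(T)$, and hence not in any $WF(T_n)$. If $T_{n+1}$ is microlocally in $H^{s'}$ along the segment, then $T_n$ is in $H^{s'+1}$ along it (\cite{HIV} theorem 26.1.4). Descending from $T_n\in H^s$, we find that $T$ is in $H^{s+n}$ along the segment for every $n$. The same holds on all nearby segments and at nearby non-characteristic points, so the segment avoids $WF(T)$. The argument for $K_x$ is identical.

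For the second statement, split $T_n=T_n^++T_n^-$ as in lemma \ref{lem_rep}. Multiplication by the Heaviside function maps bounded subsets of $\mathcal{D}'_{\Gamma}$ to bounded sets, so the $R^{-n}T_n^{\pm}$ are bounded. The distributions
\[
S_n:=K_yT_n^+-T_{n+1}^+=-(K_yT_n^--T_{n+1}^-)
\]
are supported on the diagonal, and the $R^{-n}S_n$ are bounded as well. For $|z|=2R$ define $T^{\pm}(z):=\sum_nz^{-n-1}T_n^{\pm}$ and $S(z):=\sum_nz^{-n-1}S_n$. Then $(K_y-z)T^+(z)=S(z)-T_0^+$, whence
\[
T^+(z)(f,h)=S(z)(f,E_z^{\adv}h)-T_0^+(f,E_z^{\adv}h).
\]
We integrate over the circle. The left-hand side gives $2\pi i\,T_0^+(f,h)$, and the last term drops out because it is entire. Adding the analogous formula for $T_0^-$ we obtain
\[
T(f,h)=\frac{1}{2\pi i}\oint S(z)(f,E_zh)\,dz.
\]
The $S(z)$ are supported on the diagonal and have a common order on relatively compact sets. We expand them as in lemma \ref{lem_rep} and eliminate the higher time derivatives using $(K-z)E_zh=0$.
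\end{proof*}

Define the moments $a_{\alpha,n}:=\frac{1}{2\pi i}\oint z^na_{\alpha}(z)\,dz$ for $n\ge0$. Since $E_zK^nh=z^nE_zh$, lemma \ref{lem_optics} gives the following analogue of (\ref{eqn_top}) for any distribution of the form (\ref{eqn_massrep}):
\begin{equation}\label{eqn_masstop}
\lim_{\lambda\to\infty}\lambda^{1-m}T\left(ce^{i\lambda\varphi_j},K^n(b_je^{-i\lambda\varphi_j})\right)=\sum_{|\alpha|=m}a_{\alpha,n}(cG_{j\alpha}).
\end{equation}
Suppose that these limits vanish for all $n$, $j$ and $c\in\Test(O')$. Then all moments with $|\alpha|=m$ vanish on $O'$. Expanding the entire function $E_zh$ in powers of $z$, we see that the terms with $|\alpha|=m$ can be omitted from (\ref{eqn_massrep}) on $O'$.

This leads to a unique continuation property, which needs no analyticity of the metric.

\begin{proposition}\label{prop_UC}
Let $D\ge3$ and let $T$ be a causal distribution with bounded mass spectrum. If $T$ vanishes near $(q,q)$ for one $q\in M$, then $T=0$.
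\end{proposition}
\begin{proof*}
Assume that $T$ vanishes near $(q,q)$, and let $p$ lie on a null geodesic through $q$, with cotangent vector $k$ at $p$. Propagating in both variables by lemma \ref{lem_mass}, we find $(p,-k;p,k)\notin WF(T)$. The same holds for all $k$ in a small open subset $\Lambda$ of the null cone, and $\Lambda$ is large because $D\ge3$.

Choose a probe in $\Lambda$ with sufficiently small supports. Since $WF(K_y^nT)\subset WF(T)$, the limits (\ref{eqn_masstop}) vanish for all $n$ by (\ref{eqn_osc}). We can thus lower $m$ on a smaller neighbourhood. After finitely many steps no terms remain, so $T(f,\cdot)=0$ for all $f$ supported near $p$. In particular, $T$ vanishes near $(p,p)$.

The conclusion therefore extends along broken null geodesics. The null vectors span each tangent space, so by the inverse function theorem the endpoints of such curves from any point fill a neighbourhood of it. As $M$ is connected, they reach every point.
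\end{proof*}

\begin{theorem}\label{thm_Greenberg}
Let $D\ge3$ and let $\omega$ be a causal state with bounded mass spectrum. Then every commutator $[\Phi(f),\Phi(h)]$ is central. If $\omega$ has trivial centre, it is a generalised free field state.
\end{theorem}
\begin{proof*}
Let $f'$ have a support so small that it is causally disjoint from some point $q$. For $\chi,\Psi\in\Dom$, the distribution
\[
T(f,h):=\langle\chi,[C(f,h),\Phi(f')]\Psi\rangle
\]
is a difference of two matrix elements of $C$. It is thus causal and has bounded mass spectrum. It vanishes near $(q,q)$ by causality, so $T=0$ by proposition \ref{prop_UC}. A partition of unity removes the restriction on $f'$.
\end{proof*}

\begin{corollary}\label{cor_gff}
Let $D\ge3$ and let $\omega$ be a causal, generalised Hadamard state with trivial centre, such that $\omega_2(f,Kh)=0$ for all $f,h$. Then $\omega$ is a generalised free field state which satisfies the Klein-Gordon equation and the $\mu$SC. Its truncated $n$-point distributions are smooth for $n\ne2$.
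\end{corollary}
\begin{proof*}
Theorems \ref{thm_KG} and \ref{thm_Greenberg} give the field equation and the scalar commutator. A generalised Hadamard state with scalar commutator has the remaining properties by \cite{Sanders} theorem 4.2 and corollary 4.3.
\end{proof*}

The restriction on the dimension is needed in these two results.

\begin{example}
In two-dimensional Minkowski spacetime let $\Phi$ be the Wick square of a chiral current, in the vacuum state. This field is causal, satisfies the $\mu$SC and solves $\Box\Phi=0$. Its commutator is given by the Virasoro relations and is not central. There is no conflict with theorem \ref{thm_JS}, because the anti-symmetric part of $\omega_2$ is not the canonical one.
\end{example}

Finally we identify the commutator function when the short distance behaviour is canonical. In Minkowski spacetime the Sobolev bound below expresses the finiteness of the K\"all\'en-Lehmann measure. Some such condition is needed to exclude fields like the derivative of a free field along a Killing field.

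\begin{theorem}\label{thm_KL}
Let $D\ge2$ and let $\omega$ be a causal, generalised Hadamard state. Assume that there is an $R>0$ and, for each compact $S\subset M$, a constant $c_S$ such that
\[
\|\Phi(K^nf)\Omega\|\le c_SR^n\|f\|_{H^{-1/2}},\qquad n\ge0,\quad\supp f\subset S.
\]
Then there is a unique finite positive measure $\rho$ on $[-R,R]$ such that
\[
\omega_2(f,h)-\omega_2(h,f)=i\int E_z(f,h)\,d\rho(z).
\]
\end{theorem}
\begin{proof*}
The left-hand side $T(f,h)$ is causal and has bounded mass spectrum, so it has a representation (\ref{eqn_massrep}) near each point. Test-functions $be^{\pm i\lambda\varphi}$ have $H^{-1/2}$-norm $O(\lambda^{-1/2})$, and therefore
\begin{equation}\label{eqn_KLbound}
\left|T\left(K^l(ce^{i\lambda\varphi}),K^n(be^{-i\lambda\varphi})\right)\right|\le c'R^{l+n}\lambda^{-1}
\end{equation}
with $c'$ independent of $l,n$ and $\lambda\ge1$. By (\ref{eqn_masstop}) we can remove all terms with $|\alpha|\ge1$, which leaves a single coefficient $a(z)$. For $u=E_zh$ we have
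\[
K(ua(z))=(\Box a(z)+za(z))u+2\nabla^{\mu}a(z)\,\partial_{\mu}u,
\]
so $K_xT$ is of the form (\ref{eqn_massrep}) with $m=1$. Applying (\ref{eqn_masstop}) and (\ref{eqn_KLbound}) to $K_xT$, we see that all moments of $\nabla a(z)$ vanish near the chosen point. The moments of $a(z)$ are thus constants $i\rho_n$ there. Writing $E_z=\sum_nz^nE^{(n)}$, we have locally in $f$
\[
T(f,h)=i\sum_n\rho_nE^{(n)}(f,h),\qquad T(Kf,h)=T(f,Kh).
\]

Take $h_{\lambda}$ and $\kappa>0$ as in (\ref{eqn_kappa}), with small support. Then
\begin{equation}\label{eqn_moments}
\lim_{\lambda\to\infty}\lambda\,T(K^l\bar h_{\lambda},K^nh_{\lambda})=\kappa\rho_{l+n}.
\end{equation}
This shows that the $\rho_n$ agree on overlapping neighbourhoods, so they are the same on all of $M$. By (\ref{eqn_KLbound}) they are $O(R^n)$.

Let $Q$ be a polynomial and $F_{\lambda}:=Q(K)h_{\lambda}$. The Hadamard condition gives
\[
T(\bar F_{\lambda},F_{\lambda})=\|\Phi(F_{\lambda})\Omega\|^2+O(\lambda^{-\infty}),
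\]
so the matrix $(\rho_{l+n})$ is positive semi-definite. By Hamburger's theorem the $\rho_n$ are the moments of a positive measure $\rho$, and their growth confines its support to $[-R,R]$. Summing the series for $T$ gives the stated formula. Any measure for which this formula holds has its moments fixed by (\ref{eqn_moments}), which proves uniqueness.
\end{proof*}

Since $E_z$ belongs to $K-z$, the parameter $-z$ is a shift of the squared mass. For $D\ge3$, a state with trivial centre that satisfies the hypotheses of theorems \ref{thm_Greenberg} and \ref{thm_KL} therefore has the commutation relations
\[
[\Phi(f),\Phi(h)]=i\int E_z(f,h)\,d\rho(z)\,I.
\]

\section{Applications and outlook}\label{sec_appl}

Theorem \ref{thm_JS} contains the classical Jost-Schroer theorem. In a Wightman theory $Z$ is translation invariant, because $E$ is, and so the uniqueness of the vacuum gives $Z\Omega=\Omega$ and $Z=I$. The theorem also applies in Minkowski spacetime when the spectrum condition fails, for instance when the given two-point distribution is a thermal one. Read in the opposite direction, theorem \ref{thm_KG} says that a causal field which does not solve a given Klein-Gordon equation already violates it at the level of the two-point distribution, in every generalised Hadamard state whose GNS-representation is faithful.

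The results also reduce the assumptions needed in perturbation theory. The states of the extended algebra of Wick polynomials correspond to free field states with a Hadamard two-point distribution and smooth truncated distributions of all other orders \cite{HR}. It was shown in \cite{Sanders} that this smoothness follows from the commutation relations. By corollary \ref{cor_free}, for a state with trivial centre the field equation and the commutation relations follow in turn from causality and the two-point distribution.

We have treated scalar fields, but the proofs of theorems \ref{thm_KG} and \ref{thm_Greenberg} also apply to a normally hyperbolic operator on a real vector bundle. The coefficients $a_{\alpha}$ then carry a fibre index. The transport equation in lemma \ref{lem_optics} becomes a linear system, for which $b_{\infty}(p)$ can be any vector, and a probe uses a basis of amplitudes for each phase. Propagation of singularities holds because the principal part is scalar. For fields that anti-commute at space-like separation one replaces $C$ by the anti-commutator and grades the notion of relative locality, which changes only signs. This covers the Dirac and Proca fields, whose equations imply normally hyperbolic ones. Their original equations then follow from the third part of theorem \ref{thm_KG}.

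Three questions remain open. We do not know whether the analyticity assumption in the third part of corollary \ref{cor_free} can be dropped. For a continuous mass spectrum, theorem \ref{thm_Greenberg} assumes a bound on all vectors in $\Dom$, and we have not derived its conclusion from the two-point distribution alone. Finally, theorem \ref{thm_KL} does not cover unbounded mass spectra, which is the case of interest for interacting fields.

\end{document}
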